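\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode,hyperref}
\setlist{nosep}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\MOV}{\mathsf{MOV}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{The query complexity of winner prediction in hierarchical elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a hierarchical election, $N$ voters are grouped into districts, districts into larger regions, and so on for $d$ tiers. Each region aggregates the outcomes of its parts by an anonymous rule, and there are $m$ possible ballots or outcomes. We ask how many ballots must be queried to predict the winner, with error probability $\delta$, when the margin of victory is at least $\epsilon N$. De, Kar and Sanyal recently achieved a nearly quadratic dependence on $1/\epsilon$ for two tiers under plurality. For general rules, the best known bound loses a factor of $\epsilon^{-2}$ at the second tier.

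We prove that $m^{O(d)}\epsilon^{-2}\log\frac1\delta$ queries suffice for all anonymous rules and all populations. If $\epsilon$ is unknown, $\log\log\frac1\epsilon$ is added to $\log\frac1\delta$. For predictors that must be correct on every input, exponential dependence on $d$ is necessary, even for two candidates and simple majority. We also determine what happens at unbounded depth. For simple majority on arbitrary trees the complexity is $\epsilon^{-\Theta(\log(1/\epsilon))}$. For supermajority rules it is $d^{\Theta(\log(1/\epsilon))}$ when $d\ge1/\epsilon$, and in particular Boolean read-once threshold formulas are not testable. Finally, for fixed $m$ and $d$ we estimate the margin of victory within $\epsilon N$ using $\widetilde O(\epsilon^{-2})$ queries.
\end{abstract}

{\small\noindent\textbf{Keywords and phrases} Query algorithms, Hierarchical elections, Margin of victory, Property testing, Read-once formulas}

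\section{Introduction}
A \emph{hierarchy} is a rooted tree of depth $d$ whose leaves are $N$ voters, together with a set $\CC$ of $m\ge2$ \emph{labels}. The label of a voter is their ballot. Each internal node, called a \emph{region}, has its own \emph{anonymous rule}: an arbitrary function from the histogram of its children's labels to $\CC$. The label of the root is the \emph{winner}. Labels may represent candidates, rankings, coalitions or a tie, and a rule need not output all of them. We assume nothing about arities or populations. A district-based election is the case of two tiers with plurality in both.

An algorithm knows the hierarchy and queries ballots, adaptively and at random. Only queries are counted. For a node $v$, let $N_v$ be the number of voters below it, and let $\Delta_v(c)$ be the least number of their ballots that must change for $v$ to get label $c$. If no ballots give $v$ the label $c$, we call $c$ \emph{unattainable} and put $\Delta_v(c)=\infty$. The \emph{margin of victory} $\MOV$ is the second smallest of the values $\Delta_v(c)$ at the root. Throughout, $0<\epsilon\le1/2$ and $0<\delta\le1/10$.

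A \emph{predictor} outputs the winner with probability at least $1-\delta$ on every input. It has \emph{cost $T$ at margin $\epsilon$} if, whenever $\MOV\ge\epsilon N$, with probability at least $1-\delta$ it outputs the winner within $T$ queries. Our algorithms solve a stronger problem, which can be passed from one tier to the next.

\begin{definition}
A \emph{$\theta$-shortlist} for $v$ is a set $A\subseteq\CC$ that contains the label of $v$ and satisfies $\Delta_v(c)<\theta$ for all $c\in A$.
\end{definition}

If $\MOV\ge\epsilon N$, an $\epsilon N$-shortlist for the root consists of the winner alone. Whatever the margin, a shortlist of size one names the winner. So a shortlist algorithm gives a predictor of the same cost, which reads all ballots if the list is longer. When $\epsilon$ is unknown, compute a $2^{-j}N$-shortlist with error probability $\delta/(2j^2)$ for $j=1,2,\dots$, and stop at the first singleton. With probability at least $1-\delta$ all rounds are correct, and then the last round has $j\le\lceil\log_2(1/\epsilon)\rceil$.

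We use three special classes. A \emph{quota rule} on labels $\{0,1\}$ outputs $1$ when more than $b$ of its $k$ children have label $1$, where $0\le b<k$. \emph{Simple majority} is the case $k=2b+1$. A hierarchy is \emph{layered} if all voters have the same depth and every region has at least three children.

\subsection{Motivation}
\subsubsection{Social choice and voting theory}
Indirect elections often have more than two tiers, and the tiers often use different rules. A pollster would like to know whether this structure makes the outcome harder to call than a referendum with the same margin. The same concern underlies audits that certify a parliamentary majority without certifying each seat \cite{Moh19,FLV26}.

\subsubsection{Query complexity}
A hierarchy is an iterated composition of symmetric functions. Composing algorithms in the obvious way multiplies their costs, which suggests about $\epsilon^{-2d}$ queries. The question is how much of this loss a large margin removes.

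\subsubsection{Property testing}
A shortlist algorithm tests the property that the winner is $c$: accept when $c$ is on the list. Our problem therefore contains the problem of testing whether an assignment satisfies a given read-once formula with symmetric gates of unbounded arity.

\subsection{Previous work}
Bhattacharyya and Dey \cite{BD21} studied winner prediction in a single district, where two candidates already require $\Omega(\epsilon^{-2}\log\frac1\delta)$ queries. Dey, Kar and Sanyal \cite{DKS23} introduced the two-tier problem. With plurality at the top and an arbitrary rule in the districts, they lose a factor of $O(\epsilon^{-2}\log\frac1\delta)$ over the cost of one district. They also estimate the margin with $\widetilde O(\epsilon^{-6})$ queries, for two candidates and balanced populations. Our starting point is the following result.

\begin{theorem}[De, Kar and Sanyal \cite{DKS26}]
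District-based plurality elections have a predictor that does not know $\epsilon$ and has cost $\widetilde O(\epsilon^{-2}\log\frac m\delta\log\frac1\delta)$ at margin $\epsilon$. The notation hides factors polylogarithmic in $1/\epsilon$ and $\log(1/\delta)$.
\end{theorem}

Among the questions left open in \cite{DKS26} are the treatment of other voting rules and the estimation of the margin.

Fischer, Goldhirsh and Lachish \cite{FGL16} tested Boolean read-once formulas of any depth. They use $\exp(\mathrm{poly}(1/\epsilon))$ queries for gates of bounded arity and $\epsilon^{-O(\log(1/\epsilon))}$ queries for And/Or gates. They also gave untestable formulas over four letters. Their results do not cover majority or threshold gates of unbounded arity.

We borrow several tools. Telescoping over accuracies is the multilevel Monte Carlo method \cite{Gil15}, and the unbiased estimator in Appendix~\ref{app} follows \cite{RG15,BG15}. Syed and Wang \cite{SW23} apply these methods to nested expectations of fixed depth. Lee and Valiant \cite{LV21} count positive coins in a mixture with no logarithmic loss, assuming a known gap between positive and negative coins. Here there is no such gap, and the rules are arbitrary. Our lower bounds use moment matching \cite{RRSS09,WY19}, bounded indistinguishability \cite{BIVW16}, noisy queries in the spirit of \cite{BB20}, and secret sharing \cite{Sha79}.

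\subsection{Our results}
The first result says that a tier costs only a factor depending on $m$, whatever its rules.

\begin{theorem}\label{thm:main}
In every hierarchy, an $\epsilon N$-shortlist for the root can be found with probability $1-\delta$ using $m^{O(d)}\epsilon^{-2}\log\frac1\delta$ queries. Hence there is a predictor that does not know $\epsilon$ and has cost $m^{O(d)}\epsilon^{-2}(\log\frac1\delta+\log\log\frac4\epsilon)$ at margin $\epsilon$.
\end{theorem}

For fixed $m$ and $d$, the first bound matches the single-district lower bound up to a constant. It covers Borda, Copeland, maximin, Schulze, approval voting and any mixture of them, for any fixed number of candidates. For two-tier plurality with growing $m$, the bound of \cite{DKS26} has the better dependence on $m$.

The second result handles deep hierarchies.

\begin{theorem}\label{thm:deep}
An $\epsilon N$-shortlist for the root can be found with probability $1-\delta$ using
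\begin{enumerate}[label=(\roman*)]
\item $\epsilon^{-O(\log(1/\epsilon))}\log\frac1\delta$ queries in every simple-majority hierarchy, of any depth and shape;
\item $(d/\epsilon)^{O(\log(1/\epsilon))}\log\frac1\delta$ queries in every hierarchy of quota rules.
\end{enumerate}
\end{theorem}

Both theorems are tight up to the constants in the $O(\cdot)$ exponents, in the following ranges.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that each class below contains a hierarchy on which every predictor, even one that knows $\epsilon$, has at least the stated cost at margin $\epsilon$.
\begin{enumerate}[label=(\roman*)]
\item Layered simple majority of depth at most $d$, for $\epsilon\le2^{-d}/28$: cost $\Omega(2^{cd}\epsilon^{-2})$.
\item Simple majority of any shape, for sufficiently small $\epsilon$: cost $\epsilon^{-c\log(1/\epsilon)}$.
\item Quota rules of depth at most $d$, where $B=\lfloor\log_{150}(1/\epsilon)\rfloor\ge1$ and $d\ge50B$: cost $(d/(50B))^{B/4}$.
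\item Anonymous rules of depth $d$, for $m\ge2^{20}$ and $\epsilon\le4^{-d}/2$: cost $\Omega(m^{(d-1)/5}\epsilon^{-2}\log\frac1\delta)$.
\end{enumerate}
Parts (i)--(iii) also hold for testing whether the winner is $0$. Part (iv) also holds for algorithms that need only be correct when $\MOV\ge\epsilon N$.
\end{theorem}

Parts (i) and (iv) show that the factor $m^{\Theta(d)}$ is right for every $m\ge2$, up to a constant, when $d\ge2$ and $\epsilon\le4^{-d}/28$. Part (iii) with $\epsilon=1/150$ shows that read-once threshold formulas are not testable, although they are Boolean and monotone. For layered hierarchies, a polynomial bound holds at every depth, but a quadratic one does not.

\begin{corollary}\label{cor}
Layered plurality hierarchies of any depth admit $\epsilon N$-shortlists with $\epsilon^{-O(\log m)}\log\frac1\delta$ queries. For layered simple majority of unrestricted depth, predictors need cost $\Omega(\epsilon^{-2-c})$ for a constant $c>0$.
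\end{corollary}
\begin{proof}
Any label can be imposed on a region with $k\ge3$ children through its $\lfloor k/2\rfloor+1$ least populous children. These hold at most $3/4$ of its voters. So all root distances are at most $(3/4)^dN$. Either $\CC$ is itself a shortlist, or $d\le\log_{4/3}(1/\epsilon)$ and Theorem~\ref{thm:main} applies. For the lower bound, take $d=\lfloor\log_2(1/(28\epsilon))\rfloor$ in Theorem~\ref{thm:lower}(i).
\end{proof}

Finally, we estimate the margin.

\begin{theorem}\label{thm:margin}
In every hierarchy, all finite root distances, and hence $\MOV$, can be estimated within $\epsilon N$ with probability $1-\delta$ by $\bigl(m(d+\log\frac1\epsilon)\bigr)^{O(d)}\epsilon^{-2}\log\frac1\delta$ non-adaptive queries.
\end{theorem}

\section{Proof ideas}
\subsection{Handling arbitrary rules}
An arbitrary rule may depend on the exact number of seats of each label, and sampling cannot find these numbers. We instead compute a set of histograms that contains the true one, and all of whose members can be produced by changing few ballots. Linear programming duality reduces this to one task for each $S\subseteq\CC$: find a lower bound on the number of children with label in $S$, such that bringing the true number down to that bound is cheap.

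\subsection{Removing the logarithms}
De, Kar and Sanyal \cite{DKS26} observed a trade-off between the number of districts sampled and the accuracy needed in each, and their algorithm tries every scale. We locate the right scale first. We sample children with probability proportional to the cost of moving them out of $S$, and take the smallest cost seen. Below that scale the total cost is small, so those children can be ignored. At or below it there are also enough cheap children to absorb the error of a count. Finding the scale only requires detecting rare events, and its cost is a geometric series.

\subsection{Handling arbitrary depth}
For quota rules we recurse on the accuracy and not on the depth. Given a test of accuracy $\rho$, we walk down the tree. At each region we first discard the children that are known to have label $1$, and then the most populous ones. Suppose the root has label $0$. Each child with label $1$ that the walk enters by mistake can be paired with a discarded child that is at least as populous. So mistakes account for at most about half of the population, and this yields a test of accuracy $3\rho/4$.

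\subsection{Lower bounds}
Consider about $1/\gamma$ tiers, in each of which a $\gamma$ fraction of dissenting children is tolerated. Together they shrink the margin only by a constant factor. We plant dissenters at random rates, drawn from one of two distributions with many equal moments. Under one distribution the dissent is absorbed, and under the other it accumulates. Stacking such blocks multiplies their hardness, and small unanimous districts turn the quotas into simple majorities.

\section{Organisation}
Section~\ref{sec:str} gives the structural result for one tier, and Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. Sections~\ref{sec:qstr} and~\ref{sec:qalg} give the structural results and the algorithm for Theorem~\ref{thm:deep}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:mov} proves Theorem~\ref{thm:margin}.

\section{Structural results for one tier}\label{sec:str}
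Fix a region $v$ with rule $F$, children $1,\dots,k$ and population $N=\sum_iN_i$. Let $h^*$ be the true histogram of the children's labels. For a histogram $h$, let $\Phi(h)$ be the minimum of $\sum_i\Delta_i(c_i)$ over labellings $(c_i)$ with histogram $h$. Then $\Delta_v(c)=\min_{F(h)=c}\Phi(h)$. The transportation polytope is integral, so duality gives
\begin{equation}\label{eq:dual}
\Phi(h)=\sup_{\lambda\in\mathbb R^{\CC}}\bigl(G(\lambda)-\langle\lambda,h\rangle\bigr),\qquad G(\lambda)=\sum_i\min_c\bigl(\Delta_i(c)+\lambda_c\bigr).
\end{equation}
Both sides are infinite when $h$ cannot be realised.

From now on $S$ ranges over the nonempty proper subsets of $\CC$. Put $h(S)=\sum_{c\in S}h_c$ and $\Delta_i(S)=\min_{c\notin S}\Delta_i(c)$. Thus $\Delta_i(S)$ is the cost of moving child $i$ out of $S$. Let $\Phi_S(\ell)$ be the sum of all but the $\ell$ largest of $\Delta_1(S),\dots,\Delta_k(S)$. It is non-increasing in $\ell$.

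\begin{lemma}\label{lem:transport}
Every histogram $h$ satisfies $\Phi(h)\le(m-1)\max_S\Phi_S(h(S))$.
\end{lemma}
\begin{proof}
Fix $\lambda$. Adding a constant to all coordinates does not change the expression in \eqref{eq:dual}. So we may number the labels to have $\lambda_1\ge\dots\ge\lambda_m=0$. For $j<m$ let $S_j=\{1,\dots,j\}$ and $g_j=\lambda_j-\lambda_{j+1}$, so that $\langle\lambda,h\rangle=\sum_jg_jh(S_j)$. We claim that
\[\min_c(\Delta_i(c)+\lambda_c)\le\sum_j\min\{g_j,\Delta_i(S_j)\}.\]
If no $j$ has $\Delta_i(S_j)<g_j$, the right side is $\lambda_1$, and the true label of $i$ proves the claim. Otherwise take the largest such $j$, and a label $c>j$ with $\Delta_i(c)=\Delta_i(S_j)$. Then $\lambda_c\le\sum_{j'>j}g_{j'}$, and the claim again follows.

Next, $\sum_i\min\{g,\Delta_i(S)\}\le g\ell+\Phi_S(\ell)$ for all $g\ge0$, by bounding the $\ell$ largest terms by $g$. Apply this with $g=g_j$, $S=S_j$ and $\ell=h(S_j)$, and sum over $j$. We get $G(\lambda)-\langle\lambda,h\rangle\le\sum_j\Phi_{S_j}(h(S_j))$.
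\end{proof}

\section{Algorithm for bounded depth}\label{sec:alg}
A \emph{$Q$-poller} for a node $v$ takes any $\theta>0$, makes at most $Q(N_v/\theta)^2$ queries in expectation, and returns a $\theta$-shortlist with probability at least $9/10$. When $\theta>N_v$, we require it to return the attainable labels without making queries. A voter has a $1$-poller. Theorem~\ref{thm:main} will follow from this composition theorem.

\begin{theorem}\label{thm:tier}
If every child of a region has a $Q$-poller, then the region has an $O(m^5Q)$-poller.
\end{theorem}

We keep the notation of Section~\ref{sec:str}. A \emph{scale} is a number $2^j$ with $j\in\mathbb Z$. Let $\Theta\le N$ be the requested accuracy. Let $E$ be the largest scale with $86mE\le\Theta$, and put $\eta=E/N$. Let $\tau_i$ be the smallest scale that is at least $\eta N_i$, so that $\sum_i\tau_i\le2E$.

\subsection{Probing a child}
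A poller may treat a label at small positive distance differently at different scales. We first make its behaviour consistent.

\begin{lemma}\label{lem:probe}
There are values $D_i(c)$, depending on the ballots, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $D_i(c)=0$ for the true label and $D_i(c)=\infty$ for unattainable labels. For the other labels, $D_i(c)$ is a scale at most $N_i$. Always $\Delta_i(c)\le2D_i(c)$.
\item For each scale $\theta$ and each $\beta\le1/4$, there is a \emph{probe} that makes $O(Q(N_i/\theta)^2\log\frac m\beta)$ expected queries and returns a set of labels. With probability at least $1-\beta$ it is \emph{correct}: the set contains all $c$ with $D_i(c)\le\theta/4$, and no $c$ with $D_i(c)\ge\theta$. For $\theta>N_i$ it returns the attainable labels and makes no queries.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_c(\theta)$ be the probability that the poller of $i$, run on $\theta$, omits $c$. Put $r_q=0.2+0.6/(q+1)$. Call a scale $\theta$ \emph{marked} for $c$ if $p_c(2^q\theta)\ge r_q$ for some integer $q\ge0$. Since $r_q$ decreases, every scale below a marked scale is marked. Let $D_i(c)$ be the supremum of the marked scales, or $0$ if there are none.

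For the true label, $p_c\le0.1$ at all scales, so none is marked. Every scale $\theta\le\Delta_i(c)$ has $p_c(\theta)\ge0.9$ and is marked. For attainable $c$, no scale above $N_i$ is marked. This proves (i).

For each $q\ge0$ with $2^q\theta\le N_i$, the probe estimates all the values $p_c(2^q\theta)$ with error less than $(r_q-r_{q+1})/2$ and total failure probability $\beta2^{-q-1}$. This takes $O((q+1)^4(q+\log\frac m\beta))$ runs, each of cost $4^{-q}Q(N_i/\theta)^2$. The sum over $q$ is as claimed. The probe omits $c$ if $c$ is unattainable, or if for some $q$ its estimate is at least $(r_q+r_{q+1})/2$. Suppose all estimates are accurate. If $\theta$ is marked, then $c$ is omitted. If an attainable $c$ is omitted, then $p_c(2^q\theta)\ge r_{q+1}$ for some $q$, so $\theta/2$ is marked.
\end{proof}

Put $D_i(S)=\min_{c\notin S}D_i(c)$. Exactly $h^*(S)$ children have $D_i(S)>0$. A probe \emph{confines} $i$ to $S$ if it returns a subset of $S$. A correct probe at scale $\theta$ does so if $D_i(S)\ge\theta$, and does not if $D_i(S)\le\theta/4$.

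\subsection{Locating the scale}
Consider all pairs $(i,\theta)$ in which $\theta=2^s\tau_i\le N_i$ for an integer $s\ge0$. We examine each pair independently a Poisson number of times, with mean $\theta/E$. An examination probes $i$ at the scales $\theta$ and $4\theta$, with $\beta=4^{-s}/400$. It is a \emph{witness} for $S$ if the first probe confines $i$ to $S$ and the second does not. Let $\theta_S$ be the smallest scale $\theta$ of a witness for $S$, or $\infty$ if there is none.

\begin{lemma}\label{lem:pilot}
This procedure makes $O(Q\eta^{-2}\log m)$ expected queries. For each fixed $S$, with probability at least $0.95$ both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item The sum of $D_i(S)$ over the children with $\tau_i\le D_i(S)<\theta_S$ is at most $40E$.
\item If $\theta_S<\infty$, at least $E/(80\theta_S)$ children satisfy $0<D_i(S)\le2\theta_S$.
\end{enumerate}
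\end{lemma}
\begin{proof}
Since $\tau_i\ge\eta N_i$, the expected cost is
\[\sum_i\sum_{s\ge0}\frac{2^s\tau_i}{E}\cdot O\Bigl(\frac{QN_i^2}{4^s\tau_i^2}(s+\log m)\Bigr)=O(Q\eta^{-2}\log m).\]
For each $s$ there are at most $2^{s+1}$ examinations in expectation. Hence the expected number of incorrect probes is at most $8/400$.

Call a pair \emph{eligible} if $\theta/2\le D_i(S)\le2\theta$. When all probes are correct, only eligible pairs give witnesses, and each examination of a pair with $D_i(S)=\theta$ is a witness.

For (i), let $M(x)$ be the sum of $D_i(S)$ over the children with $\tau_i\le D_i(S)\le x$. Let $x$ be the smallest scale with $M(x)>40E$. If there is none, (i) holds. Otherwise some pair $(i,D_i(S))$ with $D_i(S)\le x$ is examined, except with probability $e^{-40}$. Then $\theta_S\le x$, which gives (i).

For (ii), let $\Gamma(x)$ be the sum of $\theta/E$ over the eligible pairs with $\theta\le x$. The eligible pairs with $\Gamma(\theta)\le1/40$ are examined at most $1/40$ times in expectation. If none is examined, then $\Gamma(\theta_S)>1/40$. A child contributes at most $2\theta_S/E$ to $\Gamma(\theta_S)$, and it contributes only if $0<D_i(S)\le2\theta_S$. This gives (ii).

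The total failure probability is at most $0.02+e^{-40}+0.025<0.05$.
\end{proof}

\subsection{Counting at the chosen scales}
In this subsection all probes use $\beta=2^{-m-2}$. Fix a twice continuously differentiable function $\phi:[0,1]\to[0,1]$ that is $0$ on $[0,1/4]$ and $1$ on $[3/4,1]$. Define $a_{i,S}(\theta)=\phi(p)$, where $p$ is the probability that a probe at scale $\max\{\theta,\tau_i\}$ confines $i$ to $S$. Then
\begin{equation}\label{eq:soft}
a_{i,S}(\theta)=1\ \text{ if } D_i(S)\ge\max\{\theta,\tau_i\},\qquad a_{i,S}(\theta)=0\ \text{ if } D_i(S)\le\theta/4.
\end{equation}
Put $L_S(\theta)=\sum_ia_{i,S}(\theta)$. Different sets $S$ may need different scales, so we must share the queries between scales.

\begin{lemma}\label{lem:count}
Given a set $J$ of at most $2^{m+1}$ scales, one can compute estimates $\widehat L_S(\theta)$, for all $S$ and all $\theta\in J$, with $O(m^2Q\eta^{-2})$ expected queries. For each fixed $S$ and $\theta$, with probability at least $0.95$ we have $|\widehat L_S(\theta)-L_S(\theta)|\le E/(160\theta)$.
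\end{lemma}
\begin{proof}
List $J$ as $\theta_1>\theta_2>\cdots$, and let $\theta_0$ be a scale above both $\theta_1$ and $N$. The value $L_S(\theta_0)$ is known without queries. We estimate the increments $L_S(\theta_t)-L_S(\theta_{t-1})$ and add them up. Put $\sigma_{it}=\max\{\theta_t,\tau_i\}$. Child $i$ contributes to increment $t$ only if $\theta_{t-1}>\tau_i$, and we then call $(i,t)$ \emph{live}.

\emph{Second moments.} For a live pair, let $v_{it}$ be the probability that independent probes of $i$ at scales $\sigma_{it}$ and $\sigma_{i,t-1}$ return different sets. Two correct probes agree unless some label has $\sigma_{it}/2\le D_i(c)<\sigma_{i,t-1}$. For each label this happens at no more than two live values of $t$. Therefore
\begin{equation}\label{eq:flips}
\sum_tv_{it}\le2m+2\beta|J|\le2m+1.
\end{equation}
Apply Lemma~\ref{lem:unbiased} of Appendix~\ref{app} independently at the two scales, and subtract. With $O(1)$ expected probes this gives, for all $S$ at once, an unbiased estimate $Y$ of $a_{i,S}(\theta_t)-a_{i,S}(\theta_{t-1})$. Let $p$ and $p'$ be the two probabilities of confining $i$ to $S$. For an absolute constant $C$,
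\[\EE Y^2\le C\bigl(p(1-p)+p'(1-p')+(p-p')^2\bigr)=C\bigl(p(1-p')+p'(1-p)\bigr)\le Cv_{it}.\]

\emph{Allocating the samples.} Call a live pair \emph{fine} if $\sigma_{it}\le2^m\tau_i$, and \emph{coarse} otherwise. Each child is in at most $m+1$ fine pairs. Let $w_t$ be the sum of $v_{it}N_i/N$ over the coarse pairs $(i,t)$.

For each $t$, perform $2^m$ trials. A trial picks $i$ with probability $N_i/N$. It succeeds if $(i,t)$ is coarse and two probes as above disagree, and it makes no probes otherwise. Each trial costs $O(mQ4^{-m}\eta^{-2})$, so all trials together cost $O(mQ\eta^{-2})$. Let $B_t$ be the number of successes, and put $\alpha_t=(B_t+1)/2^m$. A binomial variable $B$ with parameters $n$ and $w>0$ satisfies $\EE[1/(B+1)]\le1/((n+1)w)$. Hence
\[\EE\alpha_t=w_t+2^{-m},\qquad\EE[w_t/\alpha_t]\le1.\]
Set $\alpha_{it}=1$ for fine pairs and $\alpha_{it}=\alpha_t$ for coarse pairs.

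\emph{The estimator.} Let $\kappa$ be a large constant. For each live pair, independently draw a Poisson number of copies of $Y$, with mean
\[\lambda_{it}=\kappa\alpha_{it}\frac{N\sigma_{it}^2}{N_iE^2}.\]
Estimate increment $t$ by the sum of these copies over all $i$, each divided by its $\lambda_{it}$. Given the $\alpha_t$, the estimated increments are independent and unbiased. The variance of increment $t$ is at most
\[\sum_i\frac{Cv_{it}}{\lambda_{it}}\le\frac{CE^2}{\kappa\theta_t^2}\sum_i\frac{N_i}N\frac{v_{it}}{\alpha_{it}}\le\frac{CE^2}{\kappa\theta_t^2}\Bigl(1+\frac{w_t}{\alpha_t}\Bigr).\]
Take expectations and sum the geometric series over the first $t$ increments. The mean squared error of $\widehat L_S(\theta_t)$ is at most $3CE^2/(\kappa\theta_t^2)$. For large $\kappa$, Chebyshev's inequality gives the required accuracy.

A copy of $Y$ costs $O(mQN_i^2/\sigma_{it}^2)$. So the expected total cost is
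\[O(mQ\eta^{-2})\;\EE\sum_{(i,t)\text{ live}}\frac{N_i}N\alpha_{it}\le O(mQ\eta^{-2})\Bigl(m+1+\sum_t(w_t+2^{-m})\Bigr),\]
which is $O(m^2Q\eta^{-2})$ by \eqref{eq:flips}.
\end{proof}

\subsection{The poller}
\begin{algorithm}[H]
\caption{Poller for a region, with accuracy $\Theta\le N$}\label{alg}
\begin{algorithmic}[1]
\For{an odd number $O(m)$ of independent rounds}
\State Compute all $\theta_S$ by Lemma~\ref{lem:pilot}.
\State Apply Lemma~\ref{lem:count} to $J=\{\theta_S,8\theta_S:\theta_S<\infty\}$.
\State If $\theta_S<\infty$, set $e_S=E/(160\theta_S)$ and $\ell_S=\bigl\lceil\max\{\widehat L_S(8\theta_S)+e_S,\ \widehat L_S(\theta_S)-e_S\}\bigr\rceil$.
\State If $\theta_S=\infty$, let $\ell_S$ be the number of children whose attainable labels all lie in $S$.
\EndFor
\State For each $S$, let $\bar\ell_S$ be the median of $\ell_S$ over the rounds.
\State \textbf{return} $\{F(h): h(S)\ge\bar\ell_S\text{ for all }S\}$.
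\end{algorithmic}
\end{algorithm}

Call an integer $\ell$ \emph{good} for $S$ if $0\le\ell\le h^*(S)$ and $\Phi_S(\ell)\le86E$.

\begin{lemma}\label{lem:good}
For each $S$ and each round, $\ell_S$ is good with probability at least $0.85$.
\end{lemma}
\begin{proof}
Assume that the conclusions of Lemma~\ref{lem:pilot} hold, and that both estimates have error at most $e_S$. This has probability at least $0.85$.

Let $X=\{i:D_i(S)\ge\max\{\theta_S,\tau_i\}\}$. Outside $X$, the values $D_i(S)$ sum to at most $\sum_i\tau_i+40E\le42E$. If $\theta_S=\infty$, then $\ell_S=|X|\le h^*(S)$ and $\Phi_S(\ell_S)\le84E$, as required.

Let $\theta_S<\infty$. By Lemma~\ref{lem:pilot}(ii), at least $2e_S$ children have $0<D_i(S)\le2\theta_S$. By \eqref{eq:soft} they do not contribute to $L_S(8\theta_S)$. Thus $L_S(8\theta_S)+2e_S\le h^*(S)$. Also $L_S(\theta_S)\le h^*(S)$. Since $h^*(S)$ is an integer, $\ell_S\le h^*(S)$.

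Let $X'=\{i\in X:D_i(S)\ge8\theta_S\}$. By \eqref{eq:soft},
\[\ell_S\ge L_S(8\theta_S)\ge|X'|,\qquad\ell_S\ge L_S(\theta_S)-2e_S\ge|X|-2e_S.\]
So we can set aside at most $\ell_S$ children, including all of $X'$, and leave at most $2e_S$ members of $X$. Each remaining member has $D_i(S)\le4\theta_S$. The values $D_i(S)$ of all remaining children therefore sum to at most $8e_S\theta_S+42E\le43E$. Since $\Delta_i(S)\le2D_i(S)$, we get $\Phi_S(\ell_S)\le86E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tier}]
The good integers for $S$ form an interval. By Hoeffding's inequality and a union bound over fewer than $2^m$ sets, all the medians are good with probability at least $9/10$. In that case $h^*$ meets the constraints in the last line of Algorithm~\ref{alg}. By Lemma~\ref{lem:transport}, every $h$ that meets them has $\Phi(h)\le86(m-1)E<\Theta$. So the output is a $\Theta$-shortlist. The expected cost is $O(m^3Q\eta^{-2})$, and $\eta\ge\Theta/(172mN)$.
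\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By induction, the root has an $m^{O(d)}$-poller. Run it with accuracy $\epsilon N$, and abort after $20$ times its bound on the expected cost. A run succeeds with probability at least $0.85$. Make $O(\log\frac1\delta)$ runs, and return the labels that occur in more than half of the lists. If more than half of the runs succeed, the winner is returned, and every returned label lies in a correct list. The bound for unknown $\epsilon$ follows from the doubling procedure in the introduction.
\end{proof}

\section{Structural results for quota rules}\label{sec:qstr}
For quota rules write $\Delta_v=\Delta_v(0)$. At a region with quota $b$, this is the sum of all but the $b$ largest values among its children. It is convenient also to allow leaves of any population $N_v$ with known value $\Delta_v=0$. The same recursion then defines the values of regions.

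Simple-majority hierarchies can be truncated. We first contract all regions that have only one child.

\begin{lemma}\label{lem:trunc}
In a simple-majority hierarchy, let $\Delta_v^{(j)}$ be the value of $v$ after every node at distance $j$ below $v$ is replaced by a leaf of the same population and value $0$. Then $0\le\Delta_v-\Delta_v^{(j)}\le4N_v/(j+4)$.
\end{lemma}
\begin{proof}
The lower bound follows from monotonicity. Put $\gamma_0=1$ and $\gamma_j=\gamma_{j-1}(1-\gamma_{j-1}/4)$. Then $1/\gamma_j\ge1/\gamma_{j-1}+1/4$, so $\gamma_j\le4/(j+4)$. We prove the upper bound $\gamma_jN_v$ by induction on $j$. It is clear for $j=0$ and for leaves.

Let $v$ have $2b+1\ge3$ children, and write $\gamma=\gamma_{j-1}$. Choose a set $K$ of $b+1$ children with $\Delta_v^{(j)}=\sum_{i\in K}\Delta_i^{(j-1)}$. If the other $b$ children have population at least $\gamma N_v/4$, then
\[\Delta_v\le\sum_{i\in K}\Delta_i\le\Delta_v^{(j)}+\gamma(1-\gamma/4)N_v.\]
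Otherwise use those $b$ children together with the least populous $i\in K$, which has $N_i\le N_v/2$. This gives $\Delta_v\le\gamma N_v/4+\Delta_i^{(j-1)}+\gamma N_v/2\le\Delta_v^{(j)}+\frac34\gamma N_v$. Finally, $\frac34\gamma\le\gamma_j$.
\end{proof}

Now consider any quota hierarchy of depth at most $d$. Fix $0<\rho\le4/3$ and put $\xi=\rho/(100d)$. An \emph{annotation} consists of three kinds of decisions, subject to the following conditions.
\begin{description}
\item[Flags.] A leaf is flagged exactly when its value is positive. A region is flagged if $\Delta_v\ge\rho N_v$, and is unflagged if $\Delta_v=0$.
\item[Drops.] Give a child $i$ of $v$ the priority $u_i=N_i$ if it is flagged, and $u_i=\xi N_i$ otherwise. Order the children by decreasing priority, breaking ties by index, and let $r_i\ge1$ be the position of $i$. With $b$ the quota of $v$, child $i$ is dropped if $r_i+2\xi^2N_v/u_i<b+1$, and is kept if $r_i>b$.
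\item[Stops.] Region $v$ is a stop if its kept flagged children have population more than $5\xi N_v$. It is not a stop if they have population at most $3\xi N_v$.
\end{description}
Where these conditions leave a choice, either decision is valid.

A \emph{walk} starts at an unflagged node. It succeeds on reaching a stop, and fails on reaching a leaf. At any other region $v$ it picks a child $i$ with probability $N_i/N_v$. It moves to $i$ if $i$ is kept and unflagged, and otherwise fails. Let $P_v$ be the success probability from $v$.

\begin{lemma}\label{lem:walk}
In every annotation, each unflagged node $v$ satisfies $\Delta_v\le\rho(P_v+1/20)N_v$. If $\Delta_v=0$, then $P_v\le0.53$.
\end{lemma}
\begin{proof}
We prove $\Delta_v\le(\rho P_v+5\xi j)N_v$ for unflagged nodes of height at most $j$, by induction. Such a leaf has value $0$. Such a stop has $P_v=1$ and $\Delta_v<\rho N_v$. At any other region, at most $b$ children are dropped, so $\Delta_v$ is at most the total value of the kept children. The flagged ones contribute at most $5\xi N_v$, and induction applies to the rest. Since $5\xi d=\rho/20$, the first statement follows.

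Call a kept child with $r_i\le b$ \emph{extra}. If $i$ is the first extra child, there are at most $b+1-r_i\le2\xi^2N_v/u_i$ extra children, each of priority at most $u_i$. Their total priority is thus at most $2\xi^2N_v$, and their total population is at most $2\xi N_v$.

We now prove $P_v\le1/2+2\xi j$ for nodes of height at most $j$ with $\Delta_v=0$. This is clear for leaves. For a region with $k$ children, let $Z$ be a set of $k-b$ children of value $0$; they are unflagged. Let $K$ consist of the last $k-b$ children in the order. The kept children are those in $K$ and the extra ones. Fix a bijection $i\mapsto i'$ from $K\setminus Z$ to $Z\setminus K$. Each $i'$ precedes $i$, so $u_i\le u_{i'}=\xi N_{i'}$.

If $i\in K$ is flagged, then $i\notin Z$ and $N_i\le\xi N_{i'}$. So the kept flagged children have population at most $3\xi N_v$, and $v$ is not a stop. If $i\in K\setminus Z$ is unflagged, then $N_i\le N_{i'}$. Hence
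\[P_vN_v\le\sum_{i\in K\cap Z}\Bigl(\frac12+2\xi(j-1)\Bigr)N_i+\sum_{i\in K\setminus Z}\frac{N_i+N_{i'}}2+2\xi N_v\le\Bigl(\frac12+2\xi j\Bigr)N_v.\]
Finally, $2\xi d=\rho/50<0.03$.
\end{proof}

\section{Algorithm for arbitrary depth}\label{sec:qalg}
A \emph{$\rho$-test} for a node outputs a flag that is valid for $\rho$ with probability at least $9/10$. For $\rho=4/3$ one query is enough: read the value of a leaf, and never flag a region.

\begin{lemma}\label{lem:refine}
Let $\rho\le4/3$. If every node has a $\rho$-test with at most $T$ queries, then every node has a $\frac34\rho$-test with at most $(2d/\rho)^{O(1)}T$ queries.
\end{lemma}
\begin{proof}
Leaves are read directly. For regions, we compute the decisions of an annotation when they are first needed, and store them. Each decision has its own randomness. It is invalid with probability at most $\beta$, provided that the decisions it uses are valid.
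\begin{itemize}
\item A flag is the majority of $O(\log\frac1\beta)$ runs of the $\rho$-test.
\item To decide whether to drop a child $i$ of $v$, pick a child $j$ with probability $N_j/N_v$. Record $N_v/N_j$ if $r_j\le r_i$, and $0$ otherwise. This needs only the flags of $i$ and $j$. The recorded value has mean $r_i$. It is at most $N_v/u_i$, because $r_j\le r_i$ implies $N_j\ge u_j\ge u_i$. So $O(\xi^{-4}\log\frac1\beta)$ samples give an estimate $\hat r_i$ with error at most $e=\xi^2N_v/u_i$. Drop $i$ when $\hat r_i+e<b+1$. This is valid, since $r_i$ is an integer.
\item To decide whether $v$ is a stop, estimate the population share of its kept flagged children within $\xi$, from $O(\xi^{-2}\log\frac1\beta)$ children picked in the same way. Declare a stop when the estimate exceeds $4\xi$.
\end{itemize}
The new test flags $v$ if $v$ is flagged in the annotation. Otherwise it runs a large constant number of walks from $v$, and flags $v$ if at least $60\%$ of them succeed. It makes $n=O(d\xi^{-6}\log^2\frac1\beta)$ decisions. We can choose $\beta=\xi^{O(1)}$ so that $n\beta\le0.01$. This gives the claimed cost.

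For correctness, draw the randomness of all possible decisions in advance. Replace each invalid flag by a valid one, then do the same for the drops, and then for the stops. This yields an annotation that is independent of the randomness of the walks. The actual execution agrees with an execution on this annotation until it makes an invalid decision, which has probability at most $n\beta$. If $\Delta_v=0$, then $v$ is unflagged and $P_v\le0.53$ by Lemma~\ref{lem:walk}. If $\Delta_v\ge\frac34\rho N_v$, then $v$ is flagged or $P_v\ge0.7$. The walks distinguish these cases with probability at least $0.95$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Starting from $\rho=4/3$, we apply Lemma~\ref{lem:refine} $O(\log\frac1\epsilon)$ times. This gives an $\epsilon$-test with $(d/\epsilon)^{O(\log(1/\epsilon))}$ queries. For simple majority, first truncate at depth $\lceil8/\epsilon\rceil$. By Lemma~\ref{lem:trunc}, an $\epsilon/2$-test for the truncated root is an $\epsilon$-test for the original root.

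Amplify the test, and omit label $0$ from the shortlist when the root is flagged. Exchanging the two labels preserves both classes of rules, so label $1$ is treated in the same way.
\end{proof}

\section{Lower bounds}\label{sec:lb}
For parts (i)--(iii) of Theorem~\ref{thm:lower} we construct two distributions on ballots. With probability at least $0.99$, the winner is $0$ under the first, and $\Delta(0)\ge\epsilon N$ at the root under the second. Run a predictor of cost $T$ for at most $T$ queries, and accept if it has output $1$. The acceptance probability is at most $0.11$ under the first distribution and at least $0.89$ under the second. A tester with error probability $1/10$ distinguishes them in the same way. So it suffices to show that $T$ queries cannot give an advantage greater than $1/3$.

\subsection{Hiding dissent with quota rules}
Fix an integer $k\ge1$, and put $\gamma=1/(100k^4)$. Call the numbers $z_j=j^2/k^2$, for $1\le j\le k$, \emph{large}.

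\begin{lemma}\label{lem:moments}
There are distributions $\pi_0$ and $\pi_1$ with the same first $k$ moments and the following properties. Each gives total mass at most $\gamma/20$ to the large numbers. The rest of $\pi_0$ is on $\gamma/2$. The rest of $\pi_1$ is on $\{0,2\gamma\}$, and $\pi_1(2\gamma)\ge1/5$.
\end{lemma}
\begin{proof}
Let $X=\{0,\gamma/2,2\gamma,z_1,\dots,z_k\}$, and put $\omega_x=\prod_{y\in X\setminus\{x\}}(x-y)^{-1}$. By Lagrange interpolation, $\sum_x\omega_xx^j=0$ for $0\le j\le k+1$. The signs of the weights alternate along $X$. Let $\pi_1$ be proportional to $|\omega_x|$ on the points where $\omega_x$ has the sign of $\omega_0$. Let $\pi_0$ be proportional to $|\omega_x|$ on the other points. The two normalising constants are equal and at least $|\omega_0|$, and the moments agree.

With $P=\prod_jz_j$, we have $|\omega_0|=1/(\gamma^2P)$ and $|\omega_{2\gamma}|\ge|\omega_0|/3$. Moreover,
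\[\prod_{l\ne j}|j^2-l^2|=\frac{(k-j)!\,(k+j)!}{2j^2}\ge\frac{k!^2}{2j^2},\qquad\text{so}\qquad\prod_{l\ne j}|z_j-z_l|\ge\frac P{2z_j}.\]
Since $(z_j-\gamma/2)(z_j-2\gamma)\ge z_j^2/2$, we get $|\omega_{z_j}|\le4/(z_j^2P)$. Therefore
\[\sum_j\frac{|\omega_{z_j}|}{|\omega_0|}\le4\gamma^2k^4\sum_jj^{-4}\le\frac\gamma{20}.\]
Finally, $\pi_1(2\gamma)\ge\frac{1/3}{4/3+\gamma/20}\ge\frac15$.
\end{proof}

\begin{lemma}\label{lem:stack}
For all integers $B\ge0$ and all $\zeta>0$, there are a quota hierarchy of depth $50k^4B$ and distributions $\mu_0,\mu_1$ on its ballots with the following properties.
\begin{enumerate}[label=(\roman*)]
\item All voters have the same depth. Regions of the same height have the same number $n$ of children, and quota $\gamma n$.
\item Any set of fewer than $(k+1)^B$ ballots has the same joint law under $\mu_0$ and $\mu_1$.
\item Under $\mu_0$, the winner is $0$ with probability at least $1-\zeta$.
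\item Under $\mu_1$, the root has $\Delta(0)\ge150^{-B}N$ with probability at least $1-\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $B=0$ take one voter, who votes $b$ under $\mu_b$. We next treat $B=1$, with depth $r=50k^4=1/(2\gamma)$.

\emph{The distributions.} Under $\mu_b$, each region other than the root draws an independent \emph{rate} from $\pi_b$. The root has rate $0$. Given the rates, each non-root node is independently \emph{seeded} with probability equal to its parent's rate. A voter votes $1$ exactly when it or one of its ancestors is seeded.

The ballots of $k$ voters are determined by the seeding of the nodes on their paths. At most $k$ of these nodes share a parent. So the probability of any pattern of these ballots is a polynomial in the rates, of degree at most $k$ in each. Lemma~\ref{lem:moments} gives (ii).

Choose the arities from the top down, as multiples of $1/\gamma$ that are large compared with the number of regions at their height. By Hoeffding's inequality, with probability at least $1-\zeta$ every region is \emph{typical} in the following sense.
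\begin{itemize}
\item Its fraction of seeded children is within $\gamma/10$ of its rate.
\item If its children are regions, at most a $\gamma/10$ fraction of them have large rates. Under $\mu_1$, at least a $1/6$ fraction of them have rate $2\gamma$.
\end{itemize}
Assume from now on that all regions are typical.

\emph{Proof of (iii).} Consider a region of rate at most $\gamma/2$ such that neither it nor any ancestor is seeded. At most a $0.7\gamma$ fraction of its children are seeded or have large rates. By induction on the height, its other children have label $0$. So the region has label $0$. In particular the root does.

\emph{Proof of (iv).} Put $y_v=\Delta_v(0)/N_v$. A seeded node of height $j$ has $y_v=(1-\gamma)^j\ge1/2$. Let $a_j=(j-1)\gamma/64$, which is at most $1/128$. We claim that a region of height $j$ has $y_v\ge a_j$ if its rate is $0$, and $y_v\ge a_j+\gamma/4$ if its rate is $2\gamma$.

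For $j=1$, rate $2\gamma$ gives $y_v\ge0.9\gamma$, so the claim holds. Take a region of height $j+1$, and discard any $\gamma$ fraction of its children. As fractions of all its children, there remain
\begin{itemize}
\item at least $1-1.1\gamma$ with $y\ge a_j$;
\item at least $1/6-\gamma\ge1/8$ with $y\ge a_j+\gamma/4$;
\item if its rate is $2\gamma$, at least $0.9\gamma$ with $y\ge1/2$.
\end{itemize}
Summing over these nested level sets gives $y_v\ge(1-1.1\gamma)a_j+\gamma/32\ge a_{j+1}$. If the rate is $2\gamma$, the third set adds at least $0.9\gamma(1/2-a_j-\gamma/4)\ge\gamma/4$. This proves the claim. At the root, $y_v\ge a_r=(1/2-\gamma)/64\ge1/150$.

\emph{Stacking.} For $B>1$, take the construction for $B=1$ with failure probability $\zeta/2$, and let $n_1$ be its number of voters. Replace each voter with ballot $b$ by an independent copy of the construction for $B-1$, drawn from its $\mu_b$, with failure probability $\zeta/(2n_1)$. Parts (i) and (iii) are immediate. Part (iv) holds because at least $n_1/150$ copies with label $1$ must be changed. For (ii), at most $k$ copies contain $(k+1)^{B-1}$ or more of the chosen ballots. The chosen ballots in any other copy have a law that does not depend on that copy's bit.
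\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Take $k=\lfloor(d/(50B))^{1/4}\rfloor$ and $\zeta=0.01$. With fewer than $(k+1)^B$ adaptive queries, every transcript has the same probability under $\mu_0$ and $\mu_1$. Hence $T\ge(k+1)^B\ge(d/(50B))^{B/4}$.
\end{proof}

\subsection{Simple majority}
We will replace voters by close districts. The next lemma shows that this multiplies the hardness by the cost of polling one district.

\begin{lemma}\label{lem:noise}
Let $z\in\{\pm1\}^n$ be drawn from one of two distributions that agree on every set of fewer than $K$ coordinates. Suppose that each query to coordinate $i$ returns a fresh random sign with mean $\eta z_i$. Then $T\le K/(16e\eta^2)$ adaptive queries distinguish the distributions with advantage at most $1/3$.
\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic and makes exactly $T$ queries. Let $i_s$ be the coordinate of query $s$, which is a function of the earlier answers. Given $z$, an answer sequence $y\in\{\pm1\}^T$ has probability
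\[2^{-T}\prod_s(1+\eta z_{i_s}y_s)=2^{-T}\sum_j\eta^jW_j(z,y),\qquad W_j(z,y)=\sum_{|U|=j}\ \prod_{s\in U}z_{i_s}y_s.\]
For fixed $y$ and $j<K$, the mean of $W_j$ is the same under both distributions of $z$. For fixed $z$ and uniform $y$, the signs $z_{i_s}y_s$ are independent and uniform. Thus $\EE_y|W_j|\le(\EE_yW_j^2)^{1/2}=\binom Tj^{1/2}$. The total variation distance between the two laws of $y$ is therefore at most
\[\sum_{j\ge K}\eta^j\binom Tj^{1/2}\le\sum_{j\ge K}\Bigl(\frac{eT\eta^2}j\Bigr)^{j/2}\le\sum_{j\ge1}4^{-j}=\frac13.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i) and (ii)]
Take the hierarchy of Lemma~\ref{lem:stack} with $\zeta=0.005$ and depth $H=50k^4B$. Put $\eta=28\cdot150^B\epsilon$; our choices below ensure $\eta\le1$. Replace each voter with ballot $b$ by a simple-majority district of $n_0$ voters, who independently vote $b$ with probability $(1+\eta)/2$. Call these voters \emph{real}, and take $n_0$ odd and very large. With probability at least $0.995$, every district elects its $b$, and those with $b=1$ have $\eta n_0/4\le\Delta(0)\le\eta n_0$. Assume this event.

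Next consider a region with $n$ children and quota $\gamma n$. Let $N'$ be the number of real voters below each child. Each child has $\Delta(0)\le\eta N'$. Add $n-2\gamma n-1$ \emph{dummy} children, whose voters all vote $1$ and which have $\Delta(0)\ge\eta N'$. Let the region use simple majority. Its new quota is $\gamma n$ plus the number of dummies, and the dummies have the largest values among its children. By induction on the height, $\Delta(0)$ is unchanged at every original region.

We use two kinds of dummies.
\begin{itemize}
\item For part (ii), a dummy is one district with at most $3\eta N'$ voters. The dummies then contain at most $3\eta H$ times as many voters as there are real voters.
\item For part (i), let the original children have height $j+1$, where $0\le j<H$. A dummy is a complete ternary tree of height $j$ over districts of $2\lceil\eta N'2^{-j}\rceil+1$ voters. It has $\Delta(0)\ge\eta N'$ and at most $3(3/2)^j\eta N'$ voters. The hierarchy is layered, and the ratio of dummy to real voters is at most $6\eta(3/2)^H$.
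\end{itemize}
Suppose that $\eta H\le1$ in the first case, and $\eta\le(2/3)^H$ in the second. Then at least $N/7$ voters are real. Under $\mu_1$, the root has $\Delta(0)\ge150^{-B}\eta N/28=\epsilon N$, with overall probability at least $0.99$. Under $\mu_0$, the winner is $0$ with probability at least $0.99$. Querying a dummy voter or repeating a query gives no information, so Lemma~\ref{lem:noise} yields
\[T\ge\frac{(k+1)^B}{16e\eta^2}.\]

For (i), take $k=45000$ and $B=\lfloor(d-1)/(50k^4)\rfloor$. The depth is $H+1\le d$. Also $150^B\le(4/3)^H$, so $\eta\le(4/3)^H2^{-d}\le(2/3)^H$. Since $k+1\ge2\cdot150^2$, we get $T=\Omega(2^B\epsilon^{-2})$.

For (ii), take $k=\lceil\epsilon^{-1/16}\rceil$ and $B=\lfloor\frac14\log_{150}(1/\epsilon)\rfloor$. Then $\eta\le28\epsilon^{3/4}$ and $H=O(\epsilon^{-1/4}\log\frac1\epsilon)$, so $\eta H\le1$ for small $\epsilon$. We get $T\ge k^B/(16e)=\epsilon^{-\Omega(\log(1/\epsilon))}$.
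\end{proof}

\subsection{Many labels}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(iv)]
Let $q\ge2^{10}$ be the largest power of two with $q^2\le m$, and use the labels $\mathbb F_q^2$. A \emph{block} is a complete $q$-ary tree of height $d-1$. The children of each region are indexed by $\mathbb F_q$, and the root of the block has index $0$.

A region of index $x$ looks for a polynomial $f$ of degree at most $q/2$ such that more than $3q/4$ of the points $(x',f(x'))$ occur among its children's labels. Two such polynomials would agree at more than $q/2$ points, so there is at most one. The region outputs $(x,a)$, where $a$ is the coefficient of degree $q/2$ in $f$, or $a=0$ if there is no $f$. This rule is anonymous.

A region with \emph{secret} $a$ chooses a uniformly random $f$ with that coefficient, and gives child $x'$ the secret $f(x')$. A voter's ballot is its index together with its secret. Changing the label of a region requires changing at least $q/4$ of its children. So changing the label of a block requires changing at least a $4^{-(d-1)}$ fraction of its ballots. Any $q/2$ values of $f$ are independent of $a$. By the stacking argument of Lemma~\ref{lem:stack}, any set of fewer than $K=(q/2+1)^{d-1}$ ballots in a block is independent of the block's secret.

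The root of the hierarchy takes the majority of a very large odd number of blocks. Their secrets are independent bits, either all with mean $1/2+\alpha$ or all with mean $1/2-\alpha$, where $\alpha=2\cdot4^{d-1}\epsilon\le1/4$. With probability at least $1-\delta$, the margin is at least $\epsilon N$ and the winner identifies the mean.

We can answer the first $K-1$ queries to a block, with the correct conditional law, without knowing its secret. So an algorithm making $T$ queries can be simulated by reading at most $T/K$ secrets. By Fact~\ref{fact:coin},
\[T=\Omega\bigl(K\alpha^{-2}\log\tfrac1\delta\bigr)=\Omega\bigl((q/32)^{d-1}\epsilon^{-2}\log\tfrac1\delta\bigr).\]
Finally, $q/32\ge\sqrt q\ge m^{1/5}$.
\end{proof}

\section{Estimating the margin of victory}\label{sec:mov}
\begin{proof}[Proof of Theorem~\ref{thm:margin}]
Use the notation of Section~\ref{sec:str}. Suppose that, for each $t\in[\epsilon/8,1]$, each child's finite distances can be estimated within $tN_i$ by $Q/t^2$ non-adaptive queries, with probability $9/10$. We estimate the function $G$ of \eqref{eq:dual} uniformly within $\epsilon N$. This determines every finite $\Phi(h)$, and hence every finite $\Delta_v(c)$, within $\epsilon N$.

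Let $L=\lceil\log_2(4/\epsilon)\rceil$, $t_s=2^{-s}$ and $\zeta=\epsilon/(32L)$. For $1\le s\le L$, let $x_i^s$ estimate the vector $\Delta_i$ within $t_sN_i$ with failure probability $\zeta$. Taking medians, this costs $O(QL/t_s^2)$. Clip $x_i^s$ to $[0,N_i]$ on attainable labels, and set it to $\infty$ on the others. Let $x_i^0$ be $0$ on attainable labels and $\infty$ on the others.

Put $f(x,\lambda)=\min_c(x(c)+\lambda_c)$. This is $1$-Lipschitz in $x$ for the maximum norm. The function $G_0(\lambda)=\sum_if(x_i^0,\lambda)$ is known. Pick $i$ with probability $N_i/N$, and let $Z_s(\lambda)$ be
\[\bigl(f(x_i^s,\lambda)-f(x_i^{s-1},\lambda)\bigr)/N_i\]
clipped to $[-3t_s,3t_s]$. Before clipping this lies in $[-1,1]$, and clipping changes it only if one of the two estimates fails. By telescoping, for all $\lambda$,
\[\Bigl|G(\lambda)-G_0(\lambda)-N\sum_{s=1}^L\EE Z_s(\lambda)\Bigr|\le(t_L+\zeta+2L\zeta)N\le\epsilon N/2.\]

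Given $n$ outcomes and $n$ thresholds, the comparisons of $Z_s(\lambda)$ with the thresholds are determined by the signs of $O(nm^2)$ affine functions of $\lambda\in\mathbb R^m$. There are $(nm)^{O(m)}$ such sign patterns. So the family $\{Z_s(\lambda)\}_\lambda$ has pseudo-dimension $O(m\log m)$. Replace $\EE Z_s$ by the mean of $O(m^2L^2t_s^2/\epsilon^2)$ samples. By Fact~\ref{fact:vc}, the expected uniform error is at most $\epsilon/(20L)$. By Markov's inequality, the errors for all $s$ sum to at most $\epsilon/2$ with probability $9/10$.

The cost is $O(m^2L^4Q/\epsilon^2)$, and the queries are non-adaptive. Over $d$ tiers all accuracies are at least $8^{-d}\epsilon$, so $L=O(d+\log\frac1\epsilon)$ throughout. Induction and a final median prove the bound. The second smallest entry of the estimated vector is within $\epsilon N$ of $\MOV$.
\end{proof}

\section{Conclusion and future research directions}
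For a fixed number of tiers and labels, every hierarchy of anonymous rules can be polled at the cost of a referendum, up to a constant. That constant must grow exponentially with the depth. Without a bound on the depth, the complexity is polynomial for layered majority, quasi-polynomial for majority on arbitrary trees, and unbounded for supermajorities.

Our lower bounds for majority use the requirement that a predictor be correct on every input, because the elections won by $0$ in those constructions may be close. We do not know whether $O(\epsilon^{-2})$ queries suffice at every depth if correctness is required only when $\MOV\ge\epsilon N$. The exact exponent in Corollary~\ref{cor} is also open.

It would be interesting to extend Theorem~\ref{thm:deep} to plurality with three or more candidates, and Theorem~\ref{thm:main} to regions that give different weights to their children.

\appendix
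\section{Additional preliminaries}\label{app}
The following is the estimator of \cite{RG15,BG15}, with the variance bound that we need.

\begin{lemma}\label{lem:unbiased}
Let $\phi$ be as in Section~\ref{sec:alg}. Let $A$ be a random subset of $\CC$, and put $p_S=\Pr[A\subseteq S]$. From five independent copies of $A$ in expectation, one can compute numbers $X_S$, for all $S$, with $\EE X_S=\phi(p_S)$ and $\Var X_S=O(p_S(1-p_S))$.
\end{lemma}
\begin{proof}
Choose an integer $r\ge1$ with probability $2\cdot3^{-r}$. Draw one copy of $A$, and then two batches of $n=2^{r-1}$ copies. The expected number of copies is $1+\sum_r2(2/3)^r=5$.

Fix $S$ and write $p=p_S$. Let $I$ indicate whether the first copy lies in $S$. Let $p'$ and $p''$ be the fractions of the two batches that do. Put
\[U_r=\phi\Bigl(\frac{p'+p''}2\Bigr)-\frac{\phi(p')+\phi(p'')}2,\qquad X_S=I+\frac{3^r}2U_r.\]
Taylor's theorem gives $|U_r|=O((p'-p'')^2)$. The difference $p'-p''$ is the mean of $n$ independent symmetric variables in $\{-1,0,1\}$, each of variance $v=2p(1-p)$. Its fourth moment is at most $v/n^3+3v^2/n^2\le4v/n^2$. So for fixed $r$ we have $\EE U_r^2=O(4^{-r}p(1-p))$. Therefore
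\[\Var X_S\le p(1-p)+\sum_r3^r\,\EE U_r^2=O(p(1-p)).\]
Let $\hat p_n$ denote an empirical frequency from $n$ copies. Then $\EE I=\EE\phi(\hat p_1)$ and $\EE U_r=\EE\phi(\hat p_{2^r})-\EE\phi(\hat p_{2^{r-1}})$. The sum telescopes to $\EE X_S=\lim_r\EE\phi(\hat p_{2^r})=\phi(p)$.
\end{proof}

We also use two standard facts.

\begin{fact}[see \cite{CEG95}]\label{fact:coin}
Let $\alpha\le1/4$ and $\delta'\le1/5$. Distinguishing a coin of mean $1/2+\alpha$ from one of mean $1/2-\alpha$, with error probability $\delta'$, requires $\Omega(\alpha^{-2}\log(1/\delta'))$ tosses.
\end{fact}

\begin{fact}[see {\cite[Sections 2.6 and 2.14]{VW96}}]\label{fact:vc}
Suppose a family of functions with values in $[-a,a]$ has pseudo-dimension at most $V$, where $V\ge1$; that is, its subgraphs have VC dimension at most $V$. For $n$ independent samples, the expected supremum over the family of the absolute difference between the empirical and true means is $O(a\sqrt{V/n})$.
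\end{fact}
\end{document}
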